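\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Y}{\mathrm{\widehat Y}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{\bf Discrete Fourier transforms, Askey-Wilson polynomials and doubly truncated tetrahedra with arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belletti and Yang conjectured that the discrete Fourier transforms of squared quantum $6j$-symbols grow at a rate given by the volume of a deeply truncated tetrahedron, and proved this for sufficiently small dihedral angles. We remove all restrictions on the angles for tetrahedra with one or five edges of deep truncation, under a sign condition on the colors which holds, for instance, when they are all larger than $\frac r2.$ The main point is that under this condition the squared $6j$-symbol is interpolated exactly by a polynomial with only real zeros.
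\end{abstract}

\section{Introduction}

Throughout, $r$ is odd, $q=e^{\frac{2\pi i}{r}}$ and $[n]=\frac{q^n-q^{-n}}{q-q^{-1}}.$ Given a partition $(I,J)$ of $\{1,\dots,6\}$ and colors $(b_I,a_J)$ in $\{0,\dots,r-2\},$ Belletti and Yang\,\cite{BY} study the discrete Fourier transform
$$\Y_r(b_I;a_J)=\sum_{a_I}\prod_{k\in I}\mathrm H(a_k,b_k)\bigg|\begin{matrix}a_1&a_2&a_3\\a_4&a_5&a_6\end{matrix}\bigg|^2,\qquad \mathrm H(a,b)=(-1)^{a+b}[(a+1)(b+1)],$$
where $a_I$ runs over the colors that make the $6$-tuple $r$-admissible.

\begin{conjecture}[{\cite[Conjecture 1.1]{BY}}]\label{conj}
Let $\Delta$ be a deeply truncated tetrahedron of type $(I,J)$ with dihedral angles $\theta_1,\dots,\theta_6.$ If $\big|\pi-\lim\frac{2\pi b_k^{(r)}}{r}\big|=\theta_k$ for $k\in I$ and $\big|\pi-\lim\frac{2\pi a_j^{(r)}}{r}\big|=\theta_j$ for $j\in J,$ then
$$\lim_{r\to\infty}\frac{2\pi}{r}\log\Big|\Y_r\big(b_I^{(r)};a_J^{(r)}\big)\Big|=2\Vol(\Delta).$$
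\end{conjecture}

Some convention on parity is needed here, since $\Y_r$ vanishes if three of the $a_j$'s meet at a vertex and have an odd sum. As is usual in the $\mathrm{SO}(3)$-theory, we take the colors $(b_I,a_J)$ to be even.

By \cite[Theorem 1.2]{BY}, the conjecture holds when all six angles are less than an unspecified $\epsilon.$ Related results for the relative Reshetikhin-Turaev invariants assume small cone angles\,\cite{WY}, or cone angles less than $\pi$ together with large filling coefficients\,\cite{PW}. Recently Meng, Wu, Yang and Yang\,\cite{MWYY} allowed all cone angles, provided that the volume is within an unspecified $\delta$ of that of the complete structure. For Conjecture \ref{conj}, hypotheses of this kind keep $\Delta$ near the regular ideal octahedron.

We treat the whole range of angles when $|I|=1$ or $|I|=5.$ These are the doubly truncated tetrahedra of Kolpakov and Murakami\,\cite{KM}, seen in two dual ways. Such a $\Delta$ has exactly two triangular faces, and three of the six colored edges end at the corners of each of them.

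\begin{theorem}\label{main}
Let $|I|\in\{1,5\},$ and let $\Delta$ be any deeply truncated tetrahedron of type $(I,J).$ Then Conjecture \ref{conj} is true for every sequence of even colorings satisfying the following condition.
\begin{enumerate}
\item[$(*)$] At the triangular face of smaller area (at both, if the areas are equal), an odd number of the three colors are larger than $\frac r2.$
\end{enumerate}
In particular, it is true for every such $\Delta$ when the colors are even and larger than $\frac r2.$
\end{theorem}

Obtuse angles and arbitrarily small volumes are included. Condition $(*)$ does not restrict $\Delta.$ An angle $\theta$ can be approached by colors on either side of $\frac r2,$ and $(*)$ only constrains this choice of sides.

\begin{remark}
Theorem \ref{main} falls short of Conjecture \ref{conj} in two ways. It does not treat $|I|\in\{2,3,4\},$ and it does not treat the sequences violating $(*),$ for which the positivity behind Proposition \ref{real} fails. In those cases we add nothing to the small-angle theorem of \cite{BY}.
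\end{remark}

\noindent\textbf{Outline of the proof of Theorem \ref{main}.}
By duality we may take $I=\{1\}.$ In Section \ref{geom} we continue the volume analytically in the first angle, and use the minimum principle to find a descending path from the geometric critical point to the real axis. In Section \ref{comp} we interpolate the squared $6j$-symbol by a polynomial $R_r,$ using its classical expression through Askey-Wilson polynomials\,\cite{KR,AW}, and prove the key fact that the zeros of $R_r$ are real. In Section \ref{asy}, Vitali's theorem then extends Costantino's asymptotic formula\,\cite{C} from a real interval to the complex domain, and $\Y_r$ becomes a single contour integral plus an error term. The role of the co-volume comes from \cite{BY}. Adding negligible terms to a state sum in order to restore a reflection symmetry is also the strategy of \cite{MWYY}, where the symmetry is obtained from $b$-$6j$ symbols. Here it is exact, because $R_r$ is a polynomial in a cosine.

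\section{Preliminaries}

\subsection{Deeply truncated tetrahedra}\label{tetra}

Following \cite{BY}, a deeply truncated tetrahedron is a compact hyperbolic polyhedron with faces $H_1,\dots,H_4,T_1,\dots,T_4.$ The face $T_j$ is disjoint from $H_j$ and meets the other $H_k$'s orthogonally. For each $\{j,k,m,n\}=\{1,2,3,4\},$ there is either a \emph{regular edge} $H_j\cap H_k$ or an \emph{edge of deep truncation} $T_m\cap T_n.$ The set $I$ indexes the edges of the second kind.

Let $I=\{1\},$ and let $l$ be the length of the first edge $T_3\cap T_4.$ Then $T_1,T_2$ are triangles and $T_3,T_4$ are quadrilaterals with two right angles. Their angle sums give
\begin{equation}\label{range}
\theta_3+\theta_4+\theta_5<\pi,\quad \theta_2+\theta_4+\theta_6<\pi,\quad \theta_5+\theta_6<\pi,\quad \theta_2+\theta_3<\pi.
\end{equation}
Let $\mathcal A$ be the convex set of positive $\theta_J$ satisfying (\ref{range}). Write $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$ for $j\in J,$ and let
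$$G=\begin{bmatrix}1&-c&-c_2&-c_6\\-c&1&-c_3&-c_5\\-c_2&-c_3&1&-c_4\\-c_6&-c_5&-c_4&1\end{bmatrix},$$
with cofactors $G_{jk}.$ We regard the following as polynomials in $c$:
\begin{align*}
B&=G_{34}=c_4(1-c^2)+(c_2c_5+c_3c_6)c+c_2c_6+c_3c_5,\\
\Pi&=G_{33}G_{44}=(c-w_1)(c-w_2)(c-w_3)(c-w_4),\qquad D=-\det G.
\end{align*}
Here $w_1\geqslant\dots\geqslant w_4$ are the numbers $-\cos(\theta_2\pm\theta_3)$ and $-\cos(\theta_5\pm\theta_6).$ We put $x_1=\arccos w_1>0.$ Jacobi's identity gives
\begin{equation}\label{jacobi}
B^2-\Pi=(1-c^2)D,\qquad G_{12}^2-G_{11}G_{22}=s_4^2D.
\end{equation}
The cofactors $G_{11},G_{22}$ are negative constants by (\ref{range}), and $G_{12}=s_4^2(c-c_0)$ with
$$c_0=-\big(c_2c_3+c_5c_6+c_4(c_2c_5+c_3c_6)\big)/s_4^2.$$
Hence $D=s_4^2(c-c_-)(c-c_+)$ with real $c_-<c_0<c_+.$

For $0\leqslant x<x_1$ there is a truncated hyperideal tetrahedron $\Delta_x$ with angles $(x,\theta_J)$\,\cite{BB}, and its Gram matrix is $G$ with $c=\cos x.$ An edge joining $T_j$ to $T_k,$ with angle $\theta$ and length $\ell,$ satisfies\,\cite{U}
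\begin{equation}\label{length}
e^{\pm\ell}=\frac{G_{jk}\pm\sin\theta\sqrt D}{\sqrt{G_{jj}G_{kk}}}.
\end{equation}
For $\Delta$ itself, the Gram matrix is $G$ with $c=\cosh l,$ formula (\ref{length}) holds at the regular edges, and $\cos\theta_1=B/\sqrt\Pi$ by \cite[Section 2.1]{BY}. We will also use the Schl\"afli formula $2\,d\Vol=-\sum\ell\,d\theta.$

\subsection{Quantum $6j$-symbols and discrete Fourier transforms}

A triple of colors is \emph{$r$-admissible} if it satisfies the triangle inequalities and its sum is even and at most $2r-4.$ A $6$-tuple is $r$-admissible if $(a_1,a_2,a_3),$ $(a_1,a_5,a_6),$ $(a_2,a_4,a_6)$ and $(a_3,a_4,a_5)$ are. Let $S_1,\dots,S_4$ be the half-sums of these triples, and let $Q_1,Q_2,Q_3$ be the half-sums of $(a_1,a_2,a_4,a_5),$ $(a_1,a_3,a_4,a_6),$ $(a_2,a_3,a_5,a_6).$ The square of the quantum $6j$-symbol is
\begin{equation}\label{racah}
Y(a)=(-1)^{\sum a_j}\frac{\prod_{j,m}[Q_m-S_j]!}{\prod_j[S_j+1]!}\bigg(\sum_{k=\max S_j}^{\min Q_m}\frac{(-1)^k[k+1]!}{\prod_j[k-S_j]!\prod_m[Q_m-k]!}\bigg)^2.
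\end{equation}
It has the symmetries of the tetrahedron. We need three further facts.

\begin{theorem}[\cite{C}, {\cite[Appendix]{BDKY}}]\label{cost}
If a sequence of $r$-admissible $6$-tuples is such that the numbers $\big|\pi-\lim\frac{2\pi a_j}{r}\big|$ are the angles of a truncated hyperideal tetrahedron, then $\frac{2\pi}r\log|Y(a)|$ tends to twice its volume.
\end{theorem}

\begin{lemma}[{\cite[Appendix A]{DKY}}]\label{flip}
Admissibility and $Y(a)$ are unchanged when $a_j$ is replaced by $r-2-a_j$ for all $j$ in one of the triples $\{1,2,6\},$ $\{1,3,5\},$ $\{2,3,4\},$ $\{4,5,6\}.$
\end{lemma}

\begin{proposition}[\cite{Ba}, {\cite[Section 2.5]{BY}}]\label{dual}
For even colors, exchanging the faces $H_j$ and $T_j,$ and with them the two kinds of edges, multiplies $\Y_r$ by a nonzero constant times a fixed power of $r/\sin^2\frac{2\pi}r.$
\end{proposition}

\subsection{Askey-Wilson polynomials}

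Let $(u)_j=[u][u+1]\cdots[u+j-1]$ and
$$\Phi_n(\mu_1,\mu_2,\mu_3;\nu_1,\nu_2,\nu_3)=\sum_{j=0}^n\frac{(-n)_j(\mu_1)_j(\mu_2)_j(\mu_3)_j}{[j]!\,(\nu_1)_j(\nu_2)_j(\nu_3)_j}.$$
When $\sum\nu_k=\sum\mu_k-n+1,$ this is a balanced ${}_4\phi_3$ series in base $q^2,$ and Sears' transformation\,\cite[(III.15)]{GR} reads
\begin{multline}\label{sears}
(\nu_2)_n(\nu_3)_n\Phi_n(\mu;\nu)=(\nu_2-\mu_1)_n(\nu_3-\mu_1)_n\\
\cdot\Phi_n(\mu_1,\nu_1-\mu_2,\nu_1-\mu_3;\,\nu_1,\mu_1+1-n-\nu_2,\mu_1+1-n-\nu_3).
\end{multline}
The left side is a Laurent polynomial in $q^{\nu_2}$ and $q^{\nu_3},$ so these two parameters may take any value. The Askey-Wilson polynomials are series of this form. Their recurrence and difference equation\,\cite[(14.1.4), (14.1.7)]{KLS} are written out below as (\ref{rec}) and (\ref{diff}). All of these are rational identities in $q,$ so they hold at our root of unity whenever the denominators are nonzero.

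\section{The geometry of the volume function}\label{geom}

\subsection{The Gram polynomials}

\begin{lemma}\label{gram}
For every $\theta_J\in\mathcal A,$
\begin{enumerate}[(1)]
\item $c_+\leqslant w_4$ and $B(c_-)<0<B(1);$
\item on $[1,\infty),$ the function $\Gamma=B/\sqrt\Pi$ has negative derivative and decreases from $1$ to $-c_4.$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\theta_J$ is generic, meaning that the $w_j$ are distinct, $w_4>-1,$ $B(w_4)\neq0$ and $c_\pm\neq-1.$ We claim that $B$ is positive at $w_1,w_2,w_3.$ Substitution gives
\begin{equation}\label{walls}
B\big(-\cos(\theta_2\pm\theta_3)\big)=\sin(\theta_2\pm\theta_3)\big(s_2(c_5+c_3c_4)\pm s_3(c_6+c_2c_4)\big).
\end{equation}
By (\ref{range}), $c_5+c_3c_4$ and $c_6+c_2c_4$ are positive. So $B$ is positive at $-\cos(\theta_2+\theta_3),$ and by symmetry at $-\cos(\theta_5+\theta_6).$

Using the symmetries fixing the first edge, assume $\theta_2-\theta_3>|\theta_5-\theta_6|,$ so that the remaining point is $-\cos(\theta_2-\theta_3).$ With the minus sign, the last factor of (\ref{walls}) is increasing in $c_4.$ At $\theta_4^*=\pi-\theta_2-\theta_6>\theta_4$ it equals $s_2\big(c_5+\cos(\theta_3+\theta_4^*)\big),$ which is positive because $\theta_3+\theta_5<\theta_2+\theta_6.$ The claim follows.

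(1) By the claim and (\ref{jacobi}), $D(w_3)>0.$ Now decrease $\theta_4$ to $0.$ The point $c_0$ cannot cross $w_3,$ as $D(c_0)<0,$ and it tends to $-\infty$ since $(c_2+c_6)(c_3+c_5)>0.$ Hence $c_+<w_3.$ On $[w_4,w_3]$ we have $\Pi\leqslant0$ and so $D\geqslant0,$ which gives $c_+\leqslant w_4.$ By continuity this holds on all of $\mathcal A.$

It follows that $B(c_-)^2=\Pi(c_-)>0$ on $\mathcal A.$ Letting $\theta_4\to0$ again shows that $B(c_-)$ is negative. Also $B(1)=(c_2+c_3)(c_5+c_6)>0.$

(2) The critical points of $\Gamma=B/\sqrt{|\Pi|}$ are zeros of $M=2B'\Pi-B\Pi',$ which has degree at most $4.$ For generic $\theta_J$ we locate four of them below $w_1.$ The function $\Gamma$ tends to $+\infty$ at both ends of $(w_2,w_1)$ and of $(w_3,w_2),$ which gives two.

Let $p_3<p_2<p_1$ be the numbers $-1,c_-,c_+.$ By (\ref{jacobi}), $|\Gamma|=1$ at these points, and $|\Gamma|>1$ on $(p_3,p_2)$ and on $(p_1,w_4).$ As $c_-\in\{p_2,p_3\},$ part (1) gives $\Gamma(p_3)=\Gamma(p_2)=-1,$ hence a third zero. If $B(w_4)>0,$ there is a fourth in $(w_4,w_3).$ If $B(w_4)<0,$ then $\Gamma(p_1)=-1,$ and there is a fourth in $(p_2,p_1).$

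For every $\theta_J$ we have $\Gamma(1)=1$ and $\Gamma(\infty)=-c_4,$ so $M\not\equiv0.$ By Hurwitz's theorem, $M$ has no zero in $\{\re c>w_1\}$ for any $\theta_J\in\mathcal A.$
\end{proof}

\subsection{Analytic continuation and the co-volume}

Write $z=x+iy$ and $c=\cos z,$ and let
$$\Sigma=\{|x|<\pi\}\setminus\{z\in\mathbb R:|z|\geqslant x_1\},\qquad \mathcal S=\{0\leqslant x\leqslant\pi,\ y\geqslant0\}.$$
The cosine maps the simply connected domain $\Sigma$ into $\mathbb C\setminus(-\infty,w_1].$ There $\sqrt D$ and $\sqrt\Pi$ have holomorphic branches that are positive at $c=1.$ By (\ref{jacobi}) we may define holomorphic functions on $\Sigma$ by
$$L(z)=\log\frac{B+\sin z\sqrt D}{\sqrt\Pi},\quad L(0)=0,\qquad W(z)=2\Vol(\Delta_0)-\int_0^zL(\zeta)\,d\zeta.$$
By (\ref{length}) and the Schl\"afli formula, $W(x)=2\Vol(\Delta_{|x|})$ for $|x|<x_1.$ The singularities of $L$ are at worst logarithmic, so $v=\re W$ extends continuously to $\mathcal S.$ Boundary values are always taken from the interior of $\mathcal S.$ We have
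$$v_x=-\re L,\qquad v_y=\im L.$$

On the imaginary axis, $L(iy)=i\theta(y)$ with $\cos\theta(y)=\Gamma(\cosh y).$ By Lemma \ref{gram}, $\theta(y)$ increases from $0$ to $\pi-\theta_4,$ with $\theta'(y)>0$ for $y>0.$ Since $e^L$ has a limit as $c\to\infty,$
\begin{equation}\label{infty}
L(x+iy)\to i(\pi-\theta_4)\quad\text{as }y\to\infty,\text{ uniformly in }x.
\end{equation}

The next lemma is the form of \cite[Theorem 3.5]{BY} that we need.

\begin{lemma}\label{cov}
We have $\theta(l)=\theta_1$ and $W(il)=2\Vol(\Delta)+\theta_1l.$
\end{lemma}

\begin{proof}
The first identity is the formula $\cos\theta_1=B/\sqrt\Pi.$ For the second, keep $\theta_J$ fixed and let $y$ decrease from $l$ in $c=\cosh y.$ Since $D>0$ and all $G_{jj}<0,$ the eight face planes move continuously. We check that no edge collapses.

The regular edges have positive length by (\ref{length}), and the triangles $T_1,T_2$ do not change. In the quadrilateral $T_4,$ the side opposite the first edge has a length with hyperbolic cosine $\frac{c+c_2c_3}{s_2s_3}>1.$ The other two sides have lengths with hyperbolic sines
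$$\frac{c_3+c_2\cosh y}{s_2\sinh y}\quad\text{and}\quad\frac{c_2+c_3\cosh y}{s_3\sinh y}.$$
The numerators are affine in $\cosh y$ and positive at $y=0$ and $y=l,$ hence positive in between. The same applies to $T_3.$

We thus obtain a path of deeply truncated tetrahedra with angles $(\theta(y),\theta_J),$ converging to $\Delta_0$ as $y\to0.$ By the Schl\"afli formula, $2\Vol+y\theta(y)$ has derivative $\theta(y),$ and so does $W(iy).$ The two functions agree at $y=0.$
\end{proof}

\subsection{The volume function on the real axis}

\begin{lemma}\label{zero}
If $z\in\partial\mathcal S$ and $c_-<\cos z<c_+,$ then $v(z)=y\,\im L(z).$
\end{lemma}

\begin{proof}
Consider $v-y\,\im L$ as a continuous function on the connected set of pairs $(\theta_J,c)$ with $c_-<c<c_+.$ On this set $\sqrt D$ is purely imaginary and $\sqrt\Pi$ is real and nonzero.

By the Schl\"afli formula and analytic continuation, $-\partial W/\partial\theta_j$ is the continuation of the length of the $j$-th edge. By (\ref{length}), it has the form $\frac12\log\frac{G_{km}+s_j\sqrt D}{G_{km}-s_j\sqrt D},$ and so its real part vanishes. In the same way $v_x=0$ if $c>-1.$ If $c<-1,$ then $e^L$ is real, so $v_y=\im L\in\pi\mathbb Z$ is locally constant. Hence $v-y\,\im L$ is a constant.

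To evaluate it, take $\theta_2=\theta_3=\theta_5=\theta_6=\epsilon.$ Then $c_+=-1,$ so the constant is $v(\pi).$ Moreover
$$\cosh L=\frac{c_4(1-c)+2\cos^2\epsilon}{c+\cos2\epsilon},$$
so the integral of $|\re L|$ over $[\pi-2\epsilon,\pi]$ tends to $0$ with $\epsilon,$ uniformly in $\theta_4.$ As $\theta_4\to\pi-2\epsilon,$ the value $v(\pi-2\epsilon)$ tends to twice the volume of the ideal tetrahedron with angles $\epsilon,\epsilon,\pi-2\epsilon.$ This also tends to $0$ with $\epsilon,$ so the constant is $0.$
\end{proof}

\begin{proposition}\label{axis}
There is an $x_*\in(0,\pi]$ such that $D(\cos x)>0$ and $v$ is strictly decreasing on $[0,x_*),$ and such that, if $x_*<\pi,$ then $v\leqslant0$ on $[x_*,\pi].$
\end{proposition}

\begin{proof}
By Lemma \ref{gram}, $B$ has exactly one zero $c_B$ in $(c_-,1).$ Let $\cos x_*=\max\{c_B,c_+,-1\}.$

For $0<x<\pi,$ the function $\re L$ vanishes if $c_-<c<c_+,$ and otherwise it has the sign of $B\sqrt D.$ For $c>c_+$ this is the sign of $c-c_B.$ For $-1<c<c_-$ it is positive: here $\sqrt D<0,$ while $B^2>\Pi>0$ and $B(c_-)<0$ force $B<0.$ Thus $v$ decreases on $[0,x_*].$ If $c_+\geqslant-1,$ the maximum of $v$ on $[x_*,\pi]$ is attained at $c=c_+,$ and it is $0$ by Lemma \ref{zero}.

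The remaining case is $c_+<-1<c_B,$ where $v$ increases on $[x_*,\pi].$ Let $\cosh y_+=-c_+.$ For $0<y<y_+$ we have $B<0,$ so
$$e^{L(\pi+iy)}=(B-i\sinh y\sqrt D)/\sqrt\Pi$$
lies in the third quadrant, and it tends to $-1$ at both ends. So $\im L(\pi+iy)\geqslant\im L(\pi+iy_+),$ and by Lemma \ref{zero}
$$v(\pi)=v(\pi+iy_+)-\int_0^{y_+}\im L(\pi+iy)\,dy\leqslant0.\qedhere$$
\end{proof}

\subsection{The critical point and a descending path}

Let $h(z)=W(z)+i\theta_1z$ and $\phi=\re h=v-\theta_1y,$ and put $\phi_0=2\Vol(\Delta)>0.$ By Lemma \ref{cov},
\begin{equation}\label{crit}
h(il)=\phi_0,\qquad h'(il)=0,\qquad h''(il)=-\theta'(l)<0.
\end{equation}

\begin{proposition}\label{path}
There are a point $x_0\in(0,x_*)$ with $v<\phi_0$ on $[x_0,\pi],$ and a path from $il$ to $x_0$ through the interior of $\mathcal S,$ horizontal near $il$ and vertical near $x_0,$ on which $\phi<\phi_0$ except at $il.$
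\end{proposition}

\begin{proof}
Let $\mathcal O$ be the component of $\{\phi<\phi_0\}\subset\mathcal S$ containing $il+\epsilon$ for small $\epsilon>0.$ Since $\theta_1=\theta(l)<\pi-\theta_4,$ (\ref{infty}) shows that $\phi\to+\infty$ at infinity. Hence $\mathcal O$ is bounded and contains a local minimum $z_*$ of $\phi|_{\mathcal S}.$

The point $z_*$ is not interior, because $\phi$ is harmonic and nonconstant. It is not on the imaginary axis, where $\phi$ is convex with minimum $\phi_0.$ Suppose $z_*=\pi+iy$ with $y>0.$ Then $\im L(z_*)=\theta_1\in(0,\pi),$ so $e^{L(z_*)}$ is not real, which forces $D>0$ at $z_*.$ By (\ref{jacobi}), $|e^L|=1,$ that is $\phi_x=0,$ along the side $x=\pi$ near $z_*.$ So $\phi$ extends by reflection to a harmonic function with an interior local minimum, which is impossible.

Therefore $z_*$ is real. By Proposition \ref{axis} and $v(0)>\phi_0>0,$ the set $\{x\in[0,\pi]:v(x)<\phi_0\}$ is an interval $(x',\pi]$ with $0<x'<x_*.$ It meets $\mathcal O,$ hence lies in $\mathcal O,$ and any $x_0\in(x',x_*)$ will do.
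\end{proof}

\section{Computation of the discrete Fourier transforms}\label{comp}

Let $I=\{1\},$ let the colors be as in Theorem \ref{main}, and let $r$ be large. Put $N=\frac r{2\pi}$ and $t_j=\big|a_j+1-\frac r2\big|,$ so that $t_j/N\to\theta_j.$

\subsection{Normalization of the colors}

We split the sequence into finitely many subsequences and relabel the edges by a symmetry fixing the first one. By $(*)$ we may then assume that $t_2+t_6\geqslant t_3+t_5,$ and that an odd number of $a_2,a_4,a_6$ are larger than $\frac r2.$

The moves of Lemma \ref{flip} preserve these two properties. They also preserve $\Y_r,$ because $\mathrm H(r-2-a,b)=\mathrm H(a,b).$ We use them to make $a_4,a_3,a_6$ less than $\frac r2,$ and arrive at
\begin{equation}\label{norm}
a_3,a_4,a_6<\frac r2<a_2,\qquad t_2+t_6\geqslant t_3+t_5.
\end{equation}
The colors need no longer be even, but $(a_2,a_4,a_6)$ and $(a_3,a_4,a_5)$ have even sums, and are $r$-admissible by (\ref{range}). The integers
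$$n=\frac{a_4+a_6-a_2}2,\qquad e=\frac{a_2+a_3-a_5-a_6}2,\qquad g=\frac{a_2+a_5-a_3-a_6}2$$
are nonnegative by (\ref{norm}) and admissibility, and $2n+e+g=a_4.$

From now on $a_1\equiv a_2+a_3\pmod 2,$ and we use the variables
$$A=a_1+1,\qquad x=\frac{2\pi A}r-\pi,\qquad c=\cos x.$$
We call $a_1$ \emph{admissible} if the $6$-tuple is $r$-admissible. Since $e,g\geqslant0,$ this means
\begin{equation}\label{adm}
\max\{a_5-a_6,\ a_2-a_3\}\leqslant a_1\leqslant\min\{a_5+a_6,\ 2r-4-a_2-a_3\}.
\end{equation}
For any $\eta>0$ and large $r,$ this range contains all $a_1$ with $|x|\leqslant x_1-\eta.$

\subsection{Polynomial interpolation}

For $0\leqslant m\leqslant n,$ let
$$P_m=\Phi_m\Big(m+e+g+1,\frac{A-a_5-a_6-1}2,\frac{-A-a_5-a_6-1}2;\ -a_6,\,e+1,\,e-a_3\Big).$$
The denominators are nonzero, because $n\leqslant a_6$ and $n+e\leqslant a_3.$ Also let
$$\omega=\prod_{k=1}^e\Big[\frac{a_5+a_6+a_1}2+1+k\Big]\Big[\frac{a_5+a_6-a_1}2+k\Big]\prod_{k=1}^g\Big[\frac{a_1+a_6-a_5}2+k\Big]\Big[\frac{a_1+a_3-a_2}2+k\Big].$$
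After reversing the order of the last factors in $\omega,$ all the factors containing $A$ come in pairs, up to sign, of the form
\begin{equation}\label{pair}
\Big[u+\frac A2\Big]\Big[u-\frac A2\Big]=-\frac{c+\cos\frac{4\pi u}r}{2\sin^2\frac{2\pi}r},\qquad 2u\equiv A\pmod2.
\end{equation}
Hence $\omega$ and $P_m$ are real polynomials in $c,$ of degrees $e+g$ and $m.$ The $P_m$ are the Askey-Wilson polynomials in base $q^2$ with parameters $q^{-a_5-a_6-1},$ $q^{a_5-a_6+1},$ $q^{a_2+a_3+3}$ and $q^{a_2-a_3+1}.$

\begin{proposition}\label{interp}
There is a real $\kappa\neq0,$ independent of $a_1,$ such that the polynomial $R_r=\kappa\,\omega P_n^2$ of degree $a_4$ equals $Y(a)$ for all admissible $a_1.$
\end{proposition}

\begin{proof}
In (\ref{racah}) put $k=S_1+j,$ and note that $Q_2-S_1=n.$ Up to a sign and a factor independent of $a_1,$ the sum over $k$ equals
$$\frac{[S_1+1]!}{[Q_3-S_1]!\,[Q_2-S_3]!\,[Q_2-S_4]!}\,(\nu_2)_n(\nu_3)_n\Phi_n(\mu;\nu),$$
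where $\mu=(S_1-Q_3,\,S_1+2,\,S_1-Q_1)$ and $\nu_j=S_1-S_{j+1}+1.$ These parameters satisfy $\sum\nu_j=\sum\mu_j-n+1.$ By (\ref{sears}), $(\nu_2)_n(\nu_3)_n\Phi_n(\mu;\nu)$ is $P_n$ times a factor independent of $a_1.$

Squaring and multiplying by the prefactor in (\ref{racah}), we find that the coefficient of $P_n^2$ is a constant times
$$\frac{[S_1+1]!\,[\frac{a_2+a_3-a_1}2]!\,[\frac{a_1+a_2-a_3}2]!\,[\frac{a_1+a_5-a_6}2]!}{[S_2+1]!\,[\frac{a_5+a_6-a_1}2]!\,[\frac{a_1+a_6-a_5}2]!\,[\frac{a_1+a_3-a_2}2]!}=\omega.$$
The constant is nonzero by Theorem \ref{cost}.
\end{proof}

\begin{proposition}\label{real}
All zeros of $R_r,$ as a polynomial in $c,$ are real and at most $w_1+o(1).$
\end{proposition}

\begin{proof}
By (\ref{pair}), each zero of $\omega$ is the value of $c$ at an integer $A\in[0,r]$ of the given parity. The quotient of factorials above shows that $\omega\neq0$ when $a_1$ is admissible. So these zeros are at most $w_1+o(1).$

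For $P_n$ we use the three-term recurrence. With $\gamma=e+g,$ it reads
\begin{equation}\label{rec}
tP_m=U_m(P_{m+1}-P_m)+V_m(P_{m-1}-P_m),\qquad t=\frac{c+\cos\frac{2\pi(a_5+a_6+1)}r}{2\sin^2\frac{2\pi}r},
\end{equation}
for $0\leqslant m<n,$ where $V_0=0$ and
\begin{align*}
U_m&=\frac{[a_6-m][a_3-e-m][m+e+1][m+\gamma+1]}{[2m+\gamma+1][2m+\gamma+2]},\\
V_m&=\frac{[m][m+g][m+a_2+1][m+g+a_3+1]}{[2m+\gamma][2m+\gamma+1]}.
\end{align*}
Recall that $[k]>0$ for $0<k<\frac r2$ and $[k]<0$ for $\frac r2<k<r.$ The arguments in $U_m$ lie between $1$ and $\max\{a_3,a_4,a_6\},$ so $U_m>0.$

For $m\geqslant1$ the same bounds hold for the arguments in $V_m,$ except for $m+a_2+1$ and $m+g+a_3+1.$ These two are at most $n+a_2=S_3$ and $n+g+a_3=S_4$ respectively, hence less than $r.$ They are larger than $\frac r2,$ since by (\ref{norm})
$$a_2>\frac r2\qquad\text{and}\qquad 2(g+a_3)\geqslant r-2+t_2+t_6-t_3-t_5\geqslant r-2.$$
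So exactly two factors are negative, and $V_m>0.$

Thus $P_n,$ as a polynomial in $t,$ is proportional to the characteristic polynomial of a real symmetric tridiagonal matrix, and its zeros are real. For $t\geqslant0,$ induction in (\ref{rec}) gives $P_{m+1}\geqslant P_m\geqslant1.$ So the zeros satisfy $t<0,$ that is, $c<-\cos(\theta_5\pm\theta_6)+o(1)\leqslant w_1+o(1).$
\end{proof}

\subsection{The transform as a contour integral}

Write $R_r(z)$ for the value of $R_r$ at $c=\cos z.$ This is an even entire function of $z.$ Let $\vartheta_r=\big|\frac{2\pi(b_1+1)}r-\pi\big|,$ so that $\vartheta_r\to\theta_1.$ Choose $\xi_r\in\frac1N\mathbb Z$ with $\xi_r\to x_0,$ and let $\mathcal C$ be any path from $-\xi_r$ to $\xi_r$ in the upper half-plane.

\begin{proposition}\label{contour}
We have
$$\pm\sin\frac{2\pi}r\cdot\Y_r(b_1;a_J)=\frac N2\int_{\mathcal C}R_r(z)e^{iN\vartheta_rz}K_r(z)\,dz+E_r,\qquad K_r(z)=\frac{1-e^{2iN(\pi-\vartheta_r)z}}{1+e^{2\pi iNz}}.$$
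Here $|E_r|\leqslant\sum|R_r(x)|,$ the sum being over the admissible $a_1$ with $|x|>\xi_r$ and the inadmissible $a_1\in[0,r-2]$ with $|x|<\xi_r.$
\end{proposition}

\begin{proof}
Expanding $(a_1+1)(b_1+1)$ around $a_1+1=b_1+1=\frac r2$ gives $\sin\frac{2\pi}r\cdot\mathrm H(a_1,b_1)=\pm\cos(N\vartheta_rx),$ with a sign depending only on $r.$ Let $u(z)=R_r(z)\cos(N\vartheta_rz).$ Up to $E_r,$ the left side is the sum of $u(x)$ over all $a_1$ of the given parity with $|x|<\xi_r.$

The map $A\mapsto r-A$ changes the parity of $A$ and the sign of $x,$ and $u$ is even. So this sum is half the sum of $u$ over $\frac1N(\mathbb Z+\frac12)\cap(-\xi_r,\xi_r).$ Apply the residue theorem to the odd function $u(z)\tan(\pi Nz),$ on the loop formed by $\mathcal C$ and its image under $z\mapsto-z.$ With $Z=e^{2\pi iNz},$ the sum becomes
$$\frac N{2i}\int_{\mathcal C}u(z)\tan(\pi Nz)\,dz=\frac N2\int_{\mathcal C}u(z)\Big(1-\frac{2Z}{1+Z}\Big)dz.$$
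Since $R_r$ is even and entire, $\int_{\mathcal C}u\,dz=\int_{\mathcal C}R_re^{iN\vartheta_rz}dz.$ Making this substitution in the first term gives the formula.
\end{proof}

\section{Asymptotics}\label{asy}

\subsection{Asymptotics of the interpolating polynomial}

\begin{proposition}\label{vitali}
\begin{enumerate}[(1)]
\item On every compact subset of $\Sigma$ and for large $r,$ we have $R_r=\pm e^{NW_r},$ where $W_r$ is holomorphic, real on both axes, and converges uniformly to $W.$
\item Uniformly on compact subsets of $\mathcal S,$ we have $\frac1N\log|R_r|\leqslant v+o(1).$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\zeta_k$ be the zeros of $R_r$ in the variable $c.$ There are fewer than $\pi N$ of them. By Proposition \ref{real}, the logarithm $W_r$ is defined on simply connected domains exhausting $\Sigma,$ and
$$W_r'(z)=-\frac{\sin z}N\sum_k\frac1{\cos z-\zeta_k}$$
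is locally bounded, uniformly in $r.$ Every $x\in(-x_1,x_1)$ is a limit of points corresponding to admissible $a_1.$ By Theorem \ref{cost}, Proposition \ref{interp} and equicontinuity, $W_r(x)\to2\Vol(\Delta_{|x|})=W(x).$ Vitali's theorem gives the convergence on $\Sigma.$

(2) The cosine identifies $\mathcal S$ with the closed lower half of the $c$-plane. As the $\zeta_k$ are real, $|R_r|$ can only increase when such a $c$ is replaced by $c-i\eta,$ $\eta>0.$ Apply (1) at $c-i\eta,$ and let $\eta\to0$ using the continuity of $v.$
\end{proof}

\subsection{Asymptotics of the contour integral}

\begin{proposition}\label{leading}
The integral in Proposition \ref{contour} has absolute value $e^{N(\phi_0+o(1))}.$
\end{proposition}

\begin{proof}
Let $h_r=W_r+i\vartheta_rz.$ It is real on the imaginary axis and converges to $h$ near $il.$ By (\ref{crit}), it has a critical point $il_r$ with $l_r\to l,$ $h_r(il_r)\to\phi_0$ and $h_r''(il_r)\to-\theta'(l).$

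Take for $\mathcal C$ the path of Proposition \ref{path} together with its mirror image in the imaginary axis. Move it by $o(1)$ so that its horizontal segment passes through $il_r$ and its vertical ends lie over $\pm\xi_r.$ On these ends $e^{2\pi iNz}>0,$ and the rest of $\mathcal C$ stays away from the real axis. Hence $K_r$ is uniformly bounded on $\mathcal C.$ Near $il$ it tends to $1$ uniformly, because $\theta_1<\pi.$

By Propositions \ref{path} and \ref{vitali}\,(2), the part of $\mathcal C$ outside a small fixed neighborhood of $il$ contributes $O(e^{N(\phi_0-\epsilon)})$ for some $\epsilon>0.$ By Laplace's method, the remaining segment contributes
$$\pm\sqrt{\frac{2\pi}{N\theta'(l)}}\;e^{Nh_r(il_r)}\big(1+o(1)\big).\qedhere$$
\end{proof}

\subsection{Estimate of the error term}

\begin{proposition}\label{error}
There is an $\epsilon>0$ such that $E_r=O(e^{N(\phi_0-\epsilon)}).$
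\end{proposition}

\begin{proof}
Since $v<\phi_0$ on $[x_0,\pi],$ Proposition \ref{vitali}\,(2) gives such a bound for $|R_r(x)|$ whenever $|x|>\xi_r.$ It remains to treat the inadmissible $a_1$ with $|x|<\xi_r.$ We show that at these points $|R_r|$ is either zero or at most its value at a point with $|x|>\xi_r.$

\emph{Step 1: where $R_r$ can be nonzero.} If one of the four inequalities in (\ref{adm}) fails, then $\omega$ contains a factor $[0]$ or $[r],$ unless $A$ lies in one of the ranges
$$\text{(i) } A\geqslant a_2+a_3+3,\qquad\text{(ii) } A\geqslant2r-1-a_5-a_6,\qquad\text{(iii) } A\leqslant a_6-a_5-1.$$
Put $d=t_2-t_3$ and $d'=t_5-t_6,$ so that $d\geqslant d'$ by (\ref{norm}). Recall that $0<A<r.$ In case (i) we have $d<0$ and $r-A<|d|.$ In cases (ii) and (iii) we have $d'>0,$ and $r-A<d'$ or $A<d'$ respectively. In all cases $\min\{A,r-A\}\leqslant\min\{|d|,|d'|\},$ and hence
\begin{equation}\label{beyond}
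\cos x\leqslant w_4+o(1).
\end{equation}

\emph{Step 2: a difference inequality.} Let
$$\mathcal N(A)=\Big[\frac{A-a_5-a_6-1}2\Big]\Big[\frac{A+a_5-a_6+1}2\Big]\Big[\frac{A+a_2+a_3+3}2\Big]\Big[\frac{A+a_2-a_3+1}2\Big].$$
As a function of $A,$ the polynomial $P_n$ satisfies the Askey-Wilson difference equation
\begin{equation}\label{diff}
\beta\,P_n(A)=\sum_\pm\frac{\mathcal N(\pm A)}{[A][A\pm1]}P_n(A\pm2),\qquad \beta=[n][a_4-n+1]+\sum_\pm\frac{\mathcal N(\pm A)}{[A][A\pm1]}.
\end{equation}
The product formula for $\omega$ gives $\omega(A+2)\,\mathcal N(-A-2)=\omega(A)\,\mathcal N(A).$ Therefore $F=|R_r|^{1/2}$ satisfies
\begin{equation}\label{ineq}
|\beta|F(A)\leqslant\gamma_+F(A+2)+\gamma_-F(A-2),\qquad \gamma_\pm=\frac{|\mathcal N(\pm A)\,\mathcal N(\mp A-2)|^{1/2}}{|[A][A\pm1]|}.
\end{equation}

We compute the limits of the coefficients. Write $\alpha=\frac{2\pi A}r$ and $\alpha_j=\frac{2\pi a_j}r,$ so that $\cos\alpha=-c$ and $\cos\alpha_j\to-c_j.$ Up to $o(1),$
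\begin{align*}
4\sin^4\tfrac{2\pi}r\cdot\mathcal N(A)&=\big(\cos\alpha_5-\cos(\alpha-\alpha_6)\big)\big(\cos\alpha_3-\cos(\alpha+\alpha_2)\big),\\
2\sin^2\tfrac{2\pi}r\cdot[n][a_4-n+1]&=\cos(\alpha_2-\alpha_6)-\cos\alpha_4.
\end{align*}
It follows that, uniformly for $|x|$ in compact subsets of $(0,\pi),$
$$\sin^2\tfrac{2\pi}r\cdot\beta\to\frac B{2\sin^2x},\qquad \sin^2\tfrac{2\pi}r\cdot\gamma_\pm\to\frac{\sqrt{|\Pi|}}{4\sin^2x}.$$
On the compact set where $|x|\leqslant x_0$ and $\cos x\leqslant w_4,$ we have $\Pi\geqslant0,$ and $B^2-\Pi=D\sin^2x>0$ by Proposition \ref{axis}. So by (\ref{beyond}), for large $r,$
\begin{equation}\label{dom}
|\beta|>\gamma_++\gamma_-
\end{equation}
at all points of the ranges (i)--(iii) with $|x|<\xi_r.$

\emph{Step 3: the maximum principle.} In each range, list the points in order of increasing $|x|,$ up to and including the first one with $|x|>\xi_r.$ At the initial point we have $\mathcal N(-A)=0$ in cases (i) and (ii), and $\mathcal N(A)=0$ in case (iii). So the neighbor lying outside the range has coefficient $0$ in (\ref{ineq}). By (\ref{ineq}) and (\ref{dom}), a positive maximum of $F$ on the list can only occur at its last point, as required.

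Finally, $E_r$ has at most $r$ terms, so the proposition follows after decreasing $\epsilon.$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $|I|=1.$ By symmetry we may take $I=\{1\}.$ By Propositions \ref{contour}, \ref{leading} and \ref{error}, along each of the finitely many subsequences chosen in Section \ref{comp},
$$\frac{2\pi}r\log\big|\Y_r(b_1;a_J)\big|\longrightarrow\phi_0=2\Vol(\Delta).$$
If $|I|=5,$ exchange the faces $H_j$ and $T_j.$ This gives a deeply truncated tetrahedron with one edge of deep truncation, with the same underlying polyhedron and the same colors on its edges. The volume and condition $(*)$ are unchanged, and by Proposition \ref{dual} so is the exponential growth rate.
\end{proof}

\end{document}
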